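\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\title{An Elementary Proof of the Criteria for\\ Finite Time Stabilization of\\
First Order Hyperbolic Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Kmit and Lyul'ko proved that a decoupled nonautonomous hyperbolic system with
reflection boundary conditions stabilizes to zero in finite time, for every
choice of its coefficients, exactly when the directed graph of the reflection
matrix $P$ has no cycles. Their proof of necessity uses spectral theory and a
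theorem on zeros of Dirichlet polynomials. We give a short proof that uses
neither. For unit speeds and constant damping, the boundary values evolve by
powers of $DP$, where $D$ is an arbitrary positive diagonal matrix. Sending part
of the damping to infinity shows that all principal submatrices of $P$ are
nilpotent, which excludes cycles. The same argument yields the algebraic
criteria. We also prove the spectral criterion without Laplace inversion, and
show that in the presence of a cycle an arbitrarily small change of the damping
prevents finite time stabilization.
\end{abstract}

\section{Problem setting and main results}\label{sec:problem}

Fix integers $n\ge2$ and $0\le m\le n$ and a real $n\times n$-matrix
$P=(p_{jk})$. In $\Pi=[0,1]\times[0,\infty)$ we study the problem
\begin{align}
&\partial_tu_j+a_j(x,t)\partial_xu_j+b_j(x,t)u_j=0,\qquad j\le n,\label{pde}\\
&u^{\out}(t)=Pu^{\inn}(t),\qquad t\ge0,\label{bc}\\
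&u(x,0)=\varphi(x),\qquad 0\le x\le1,\label{ic}
\end{align}
for a real vector function $u=(u_1,\dots,u_n)$. The boundary values are
$$
u_j^{\out}(t)=u_j(x_j,t),\qquad u_j^{\inn}(t)=u_j(1-x_j,t),
$$
where $x_j=0$ for $j\le m$ and $x_j=1$ for $j>m$. We call the speeds $a_j$ and
the damping coefficients $b_j$ \emph{admissible} if they are $C^1$-functions on
$\Pi$, bounded along with their first derivatives, and if for some $a>0$
\begin{equation}\label{speed}
a_j\ge a\ \text{ for } j\le m,\qquad a_j\le-a\ \text{ for } j>m.
\end{equation}
No sign condition is imposed on $b_j$. Only admissible coefficients are
considered below.

Solutions are understood as in the paper of Kmit and Lyul'ko \cite{KL}. For
$\varphi\in C_0^\infty(0,1)^n$ there is a unique classical $C^1$-solution
\cite[Theorem 3.1]{K08}. For $\varphi\in L^2(0,1)^n$, approximate $\varphi$ in
$L^2$ by such data. The classical solutions then converge in $L^2(0,1)^n$,
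locally uniformly in $t$, to a limit that does not depend on the approximation
\cite[Theorem 2.3]{KL18}. This limit is the \emph{$L^2$-generalized solution}.

\begin{defn}[\cite{KL}]
The problem \eqref{pde}--\eqref{ic} is \emph{finite time stabilizable (FTS)} if
there is $T>0$ such that all its $L^2$-generalized solutions vanish for $t>T$.
We write $T_{opt}$ for the infimum of such $T$. The problem is \emph{robust FTS}
if it is FTS for all admissible $a_j$ and $b_j$.
\end{defn}

Let $G_P$ be the directed graph on $\{1,\dots,n\}$ whose arrows are the pairs
$(j,k)$ with $p_{jk}\ne0$. A \emph{walk of length $l$} is a sequence of vertices
$j_0,\dots,j_l$ in which every $(j_{s-1},j_s)$ is an arrow. It is a \emph{cycle}
if $l\ge1$, $j_l=j_0$, and $j_1,\dots,j_l$ are distinct. In particular, a loop
is a cycle. Put $P_{abs}=(|p_{jk}|)$ and $W=(\sgn|p_{jk}|)$.

Our main purpose is a short proof of the combinatorial criterion of \cite{KL},
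together with its algebraic forms.

\begin{thm}[{\cite[Theorems 1.6, 1.8, and 1.10]{KL}}]\label{main}
The following conditions are equivalent:
\begin{itemize}
\item[\rm(i)] the problem \eqref{pde}--\eqref{ic} is robust FTS;
\item[\rm(ii)] every principal minor of $P$ is zero;
\item[\rm(iii)] $G_P$ has no cycles;
\item[\rm(iv)] $p_{j_0j_1}p_{j_1j_2}\cdots p_{j_{n-1}j_n}=0$ for all
$j_0,\dots,j_n\in\{1,\dots,n\}$;
\item[\rm(v)] $P_{abs}^n=0$.
\end{itemize}
In {\rm(ii)}, {\rm(iv)}, and {\rm(v)} the matrix $P$ may be replaced by $W$.
\end{thm}

The remaining criterion of \cite{KL} concerns the \emph{autonomous} problem, in
which $a_j$ and $b_j$ depend only on $x$. On the complex space $L^2(0,1)^n$
consider the operator
$$
(\A v)_j=-a_jv_j'-b_jv_j,\qquad
D(\A)=\{v\in H^1(0,1)^n:\ v^{\out}=Pv^{\inn}\},
$$
and let $\tau_j=\int_0^1|a_j(x)|^{-1}\,dx$.

\begin{thm}[{cf.\ \cite[Theorem 1.5]{KL}}]\label{spectral}
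The autonomous problem is FTS exactly when $\sigma(\A)=\varnothing$. In this
case $T_{opt}\le\tau_1+\dots+\tau_n$.
\end{thm}

Finally, we complement Theorem \ref{main} by showing that robustness under small
perturbations of any one system already excludes cycles.

\begin{thm}\label{local}
Let $G_P$ have a cycle. For any admissible $a_j,b_j$ and any $\varepsilon>0$
there are smooth functions $\eta_j(t)$ with $|\eta_j|+|\eta_j'|\le\varepsilon$
such that the problem with the coefficients $a_j$ and $b_j+\eta_j$ is not FTS.
\end{thm}

Section \ref{sec:motivation} compares our arguments with earlier ones. The
complete proof of Theorem \ref{main} is in Sections \ref{sec:prelim} and
\ref{sec:main}. Theorems \ref{spectral} and \ref{local} are proved in Sections
\ref{sec:spectral} and \ref{sec:local}. None of the three proofs depends on
another or on a result of \cite{KL}.

\section{Motivation and comments}\label{sec:motivation}

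\subsection{Motivation and related work}

The difficulty in Theorem \ref{main} is that a signal running around a cycle can
be cancelled by signals arriving along other routes. An example from
\cite[Section 2.3.2]{KL} is
$$
P=\begin{pmatrix}1&-1\\1&-1\end{pmatrix},\qquad a_1=1,\quad a_2=-1,\quad b_2=0.
$$
The graph has cycles, yet the problem is FTS for $b_1=0$. It is not FTS for any
other constant $b_1$.

Kmit and Lyul'ko rule out such cancellations by varying the speeds. They
identify the spectrum of $\A$ with the zero set of a characteristic determinant
and apply the necessity part of their spectral criterion. A theorem on zeros of
Dirichlet polynomials shows that the determinant is constant. They expand it in
principal minors and isolate each minor by a choice of travel times
\cite[Lemma 3.1, Remark 3.2, Corollary 3.4]{KL}. An induction on $n$ then gives
acyclicity \cite[Lemma 3.8]{KL}. A possible route through delay equations is
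mentioned, but not carried out, in \cite[Remark 3.7]{KL}. Later work treats
nonlinear boundary conditions \cite{K22} and quasilinear systems \cite{L23}. We
know of no other proof of Theorem \ref{main}.

We keep the speeds equal to $\pm1$ and vary the damping, as the example
suggests. The problem then reduces to the iteration of a single matrix. Infinite
damping deletes any chosen set of components, so a shortest cycle can be left
with nothing to cancel it. The passage to infinite damping is legitimate because
the index of a nilpotent $n\times n$-matrix never exceeds $n$. This observation
replaces the operator $\A$, the complex analysis, and the expansion of the
determinant.

The other ingredients are known. The reduction of hyperbolic problems to
difference equations is classical; see \cite{CK} and, for the nonautonomous
case, \cite{CMS}. Unit speed transport is described by matrix powers in the
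theory of flows in networks \cite{Dorn}. Testing all products $DP$ is analogous
to the Hale--Silkowski criterion for exponential stability
\cite[Chapter 9, Theorem 6.1]{HVL}, in which the scalar factors have modulus
one. The link between chordless cycles and principal minors is standard
(see, e.g., \cite{ES}) and also underlies \cite[Lemma 3.8]{KL}. Our proof of
sufficiency is a pointwise form of the argument in \cite[Lemma 3.6]{KL}.

\subsection{Further comments}

\subsubsection{About the stabilization time and time-dependent reflections}

The sufficiency part of Section \ref{sec:main} shows that a solution can be
nonzero at a time $t>k/a$ only if $G_P$ has a walk of length $k$. Hence $W^k=0$
implies $T_{opt}\le k/a$, which is \cite[Corollary 1.9(i)]{KL}. We do not treat
the formulas for $T_{opt}$ in part (ii) of that corollary.

The same argument uses only the positions of the zero entries of $P$. It
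therefore applies without change to $p_{jk}=q_{jk}(t)w_{jk}$, where the $q_{jk}$
are $C^1$-functions and $(w_{jk})$ is a nilpotent zero-one matrix. Together with
the choice $q_{jk}\equiv1$ for the converse, this gives
\cite[Theorem 1.11]{KL}.

\subsubsection{About the spectral criterion}

In \cite{KL}, sufficiency in Theorem \ref{spectral} is proved by computing the
resolvent and inverting the Laplace transform. An alternative based on delay
equations and decay estimates, proposed by a referee, is outlined in
\cite[Remark 3.5]{KL}. We also use the delay equation, but solve it
algebraically by the adjugate matrix trick familiar from the Cayley--Hamilton
theorem. This needs neither contour integrals nor a priori estimates. Hadamard's
factorization theorem takes the place of the result on Dirichlet polynomials.
For retarded equations, a related extinction result is Henry's theorem on small
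solutions \cite{Henry,VL}.

\section{Stabilization criteria}\label{sec:criteria}

\subsection{Preliminary statements}\label{sec:prelim}

From now on, $u$ is the classical solution with data
$\varphi\in C_0^\infty(0,1)^n$. Such solutions are $L^2$-generalized solutions,
and all other $L^2$-generalized solutions are their limits. Thus the problem is
FTS with time $T$ if and only if every such $u$ vanishes for $t>T$.

A \emph{$j$-characteristic} is a curve $x=\xi(t)$ in $\Pi$ with
$\xi'=a_j(\xi,t)$. By \eqref{speed}, it moves away from the side $x=x_j$ and
reaches the side $x=1-x_j$ within time $1/a$. Along it, \eqref{pde} gives
\begin{equation}\label{char}
u_j(\xi(t),t)=u_j(\xi(s),s)\exp\Bigl(-\int_s^tb_j(\xi(r),r)\,dr\Bigr).
\end{equation}
In particular, on a $j$-characteristic, $u_j$ vanishes everywhere or nowhere.

\subsection{Combinatorial and algebraic criteria: Proof of Theorem \ref{main}}
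\label{sec:main}

\emph{Necessity:} (i)$\Rightarrow$(ii)$\Rightarrow$(iii).
Assume (i). Given a diagonal matrix $D=\diag(d_1,\dots,d_n)$ with all $d_j>0$,
take $b_j=-\ln d_j$ and $a_j=\pm1$, with the signs required by \eqref{speed}. By
\eqref{char} and \eqref{bc}, we have $u^{\inn}(1/2)=D^{1/2}\varphi(1/2)$ and
$u^{\inn}(t+1)=Du^{\out}(t)=DPu^{\inn}(t)$. Hence
$$
u^{\inn}(N+1/2)=(DP)^ND^{1/2}\varphi(1/2),\qquad N=0,1,2,\dots
$$
The vector $\varphi(1/2)\in\R^n$ is arbitrary, so the FTS property makes $DP$
nilpotent. As $DP$ is an $n\times n$-matrix,
\begin{equation}\label{nil}
(DP)^n=0.
\end{equation}
By continuity, \eqref{nil} remains true when all $d_j\ge0$. For a nonempty set
$J\subseteq\{1,\dots,n\}$, take $d_j=1$ for $j\in J$ and $d_j=0$ otherwise. Then
$(DPD)^n=(DP)^nD=0$. Thus the submatrix $P_J=(p_{jk})_{j,k\in J}$ is nilpotent,
and $\det P_J=0$. This is (ii).

Suppose that $G_P$ has a cycle, and let $J$ be the vertex set of a shortest one.
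The arrows of this cycle are the only arrows within $J$, because any other arrow
$(j,k)$, followed by the part of the cycle from $k$ to $j$, would form a shorter
cycle. So $P_J$ has exactly one nonzero entry in each row and each column, and
$\det P_J\ne0$. Hence (ii) implies (iii).

\medskip
\emph{Sufficiency:} (iii)$\Rightarrow$(iv)$\Rightarrow$(i).
Condition (iv) says that $G_P$ has no walk of length $n$. Such a walk repeats a
vertex and so contains a cycle. Hence (iii) implies (iv).

Take any admissible coefficients, and suppose that $u_{j_0}(x,t)\ne0$ with
$t>k/a$ for an integer $k\ge1$. Following the $j_0$-characteristic backwards, we
find $t_1\ge t-1/a$ with $u^{\out}_{j_0}(t_1)\ne0$. By \eqref{bc}, there is
$j_1$ with $p_{j_0j_1}\ne0$ and $u_{j_1}(1-x_{j_1},t_1)\ne0$. Since
$t_1>(k-1)/a$, this step can be made $k$ times in all, and it produces a walk
$j_0,\dots,j_k$. Under (iv), therefore, $u=0$ for $t>n/a$. This is (i).

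\medskip
Finally, (iv) is equivalent to (v), because the entries of $P_{abs}^n$ are
nonnegative and add up to the sum of the absolute values of the products in
(iv). Since $G_W=G_P$, the last assertion follows by applying the equivalence of
(ii)--(v) to $W$. \qed

\subsection{Spectral criterion: Proof of Theorem \ref{spectral}}
\label{sec:spectral}

Put $\beta_j=\int_0^1b_j|a_j|^{-1}\,dx$ and
$$
M(\lambda)=\diag\bigl(e^{\beta_1+\lambda\tau_1},\dots,
e^{\beta_n+\lambda\tau_n}\bigr)-P.
$$
Fix $\lambda\in\CC$ and $f\in L^2(0,1)^n$. The equations
$a_jv_j'+(\lambda+b_j)v_j=f_j$ have exactly one $H^1$-solution for each
prescribed $v^{\inn}\in\CC^n$. The integrating factor
$\mu_j(x)=\exp\int_{x_j}^x(\lambda+b_j)a_j^{-1}\,d\xi$ gives
$$
e^{\beta_j+\lambda\tau_j}v_j^{\inn}-v_j^{\out}=h_j(f),\qquad
h_j(f)=\int_0^1\frac{\mu_jf_j}{|a_j|}\,dx.
$$
Consequently, this solution lies in $D(\A)$, and so solves $\lambda v-\A v=f$,
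if and only if
\begin{equation}\label{res}
M(\lambda)v^{\inn}=h(f).
\end{equation}
If $M(\lambda)$ is invertible, there is a unique such $v$, and it depends
boundedly on $f$. Otherwise, taking $f=0$ we obtain an eigenfunction. Thus
$\sigma(\A)$ is the zero set of $\det M$.

\medskip
\emph{Necessity.} Let the problem be FTS and let $\lambda\in\CC$. Since $u$ is a
$C^1$-function vanishing for large $t$, the function
$v=\int_0^\infty e^{-\lambda t}u(\cdot,t)\,dt$ lies in $D(\A)$, and integration
by parts gives $\lambda v-\A v=\varphi$. By \eqref{res}, the range of
$M(\lambda)$ contains $h(\varphi)$ for every $\varphi\in C_0^\infty(0,1)^n$.
These vectors span $\CC^n$, because the components of $\varphi$ can be chosen
independently and the $\mu_j$ do not vanish. Hence $\det M(\lambda)\ne0$.

\medskip
\emph{Sufficiency.} Put $\tau=\tau_1+\dots+\tau_n$. The function
$\det M(\lambda)$ is a finite real linear combination of exponentials
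$e^{\lambda r}$ with $0\le r\le\tau$, in which $e^{\lambda\tau}$ has the
coefficient $c=e^{\beta_1+\dots+\beta_n}\ne0$. By Hadamard's theorem
\cite[Chapter 5, Theorem 5.1]{SS}, an entire function without zeros whose
modulus is at most $Ce^{C|\lambda|}$ has the form $e^{\alpha\lambda+\gamma}$.
Exponentials with distinct exponents are linearly independent. Therefore
$\sigma(\A)=\varnothing$ implies
\begin{equation}\label{det}
\det M(\lambda)=ce^{\lambda\tau}.
\end{equation}

For $r\ge0$ let $(S_rg)(t)=g(t+r)$ be the shift on $C([0,\infty))$. By
\eqref{char}, $u_j^{\out}=e^{\beta_j}S_{\tau_j}u_j^{\inn}$, so \eqref{bc} becomes
\begin{equation}\label{delay}
\bigl(\diag(e^{\beta_1}S_{\tau_1},\dots,e^{\beta_n}S_{\tau_n})-P\bigr)
u^{\inn}=0.
\end{equation}
The shifts span a commutative ring, since $S_rS_s=S_{r+s}$. The substitution
$e^{\lambda r}\mapsto S_r$ extends linearly to a ring homomorphism, and it sends
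$M(\lambda)$ to the matrix in \eqref{delay}. By \eqref{det}, that matrix has
determinant $cS_\tau$. Applying its adjugate to \eqref{delay}, we get
$cS_\tau u_j^{\inn}=0$ for every $j$, that is, $u^{\inn}(t)=0$ for $t\ge\tau$.
Every $j$-characteristic ends on the side $x=1-x_j$, so \eqref{char} yields
$u(x,t)=0$ for $t\ge\tau$. \qed

\subsection{Small perturbations: Proof of Theorem \ref{local}}\label{sec:local}

We follow one signal around the cycle and damp it slightly whenever it is about
to be cancelled.

Choose $\delta>0$ with $\delta|a_j|\le1/2$ in $\Pi$ for all $j$. On a time
interval of length at most $\delta$ starting at $s$, no characteristic crosses
the strip. There \eqref{char} determines $u^{\inn}$ from $u(\cdot,s)$, then
\eqref{bc} determines $u^{\out}$, and then \eqref{char} determines $u$. It
follows that changing the $b_j$ for $t>T$ does not affect $u$ for $t\le T$.

Going around the cycle against its arrows, we get an infinite sequence
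$j_0,j_1,\dots$ with $p_{j_{l+1}j_l}\ne0$ for all $l$. Let $t_0$ be the time at
which the $j_0$-characteristic starting at $(1/2,0)$ ends. Let $t_{l+1}$ be the
time at which the $j_{l+1}$-characteristic starting at $(x_{j_{l+1}},t_l)$ ends.
These times do not depend on the $b_j$, and they satisfy $t_0\ge\delta$ and
$t_{l+1}\ge t_l+2\delta$. Fix $\varphi$ with $\varphi_{j_0}(1/2)\ne0$. Fix also
$\chi\in C_0^\infty(-\delta,0)$, extended by zero, such that
$|\chi|+|\chi'|\le\varepsilon$ and $\kappa=\exp(-\int\chi)\ne1$.

At step $l=0,1,\dots$ we either add $\chi(t-t_l)$ to $b_{j_l}$ or do nothing.
Suppose that $u^{\inn}_{j_l}(t_l)\ne0$ before this step, as is true for $l=0$.
The addition leaves $u(\cdot,t_l-\delta)$ unchanged. By \eqref{char}, it
multiplies $u^{\inn}_{j_l}(t_l)$ by $\kappa$ and preserves the other components
of $u^{\inn}(t_l)$. By \eqref{bc}, it changes $u^{\out}_{j_{l+1}}(t_l)$ by
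$$
(\kappa-1)\,p_{j_{l+1}j_l}\,u^{\inn}_{j_l}(t_l)\ne0.
$$
So at least one of the two options gives $u^{\out}_{j_{l+1}}(t_l)\ne0$, and we
choose such an option. Then $u^{\inn}_{j_{l+1}}(t_{l+1})\ne0$ by \eqref{char},
and the construction continues.

Let $\eta_j$ be the sum of all the functions added to $b_j$. Their supports lie
in the disjoint intervals $(t_l-\delta,t_l)$, so $\eta_j$ is smooth and
$|\eta_j|+|\eta_j'|\le\varepsilon$. The steps after the $l$-th do not affect $u$
for $t\le t_l$. Hence the solution with the coefficients $b_j+\eta_j$ satisfies
$u(\cdot,t_l)\not\equiv0$ for every $l$. Since $t_l\to\infty$, the problem is
not FTS. \qed

\end{document}
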